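\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{cite}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}
\title{Constructions of Resilient Boolean Functions with Maximum Nonlinearity for All Orders above $n/2+o(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nonlinearity of an $n$-variable, $m$-resilient Boolean function
($m\leq n-2$) is at most $2^{n-1}-2^{m+1}$, and equality requires
$m\geq (n-3)/2$. The bound was known to be attained for
$m\geq (0.5789\ldots+o(1))n$. In this paper it is shown to be attained
whenever $n/2+(1+o(1))n/\log_2 n\leq m\leq n-2$. The maximum
nonlinearity is thereby determined exactly in this whole range, and the
constant $1/2$ is the best possible. The functions are explicit and
degree-optimized. They are obtained by attaching a set of disjoint
spectra functions to a partition of the Boolean cube into few signed
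pieces with three-valued spectra. The pieces are defined by Pfaffians.
\end{abstract}

\section{Introduction}

A Boolean function that combines the registers of a stream cipher should
be uncorrelated with every small set of its inputs, and it should be far
from every affine function. The first property is measured by the order
of resiliency and the second by the nonlinearity. The two requirements
conflict, and a basic problem of the subject is to find the largest
nonlinearity that a given order of resiliency allows.

We call $f$ an $(n,m,d,N_f)$ function if it has $n$ variables, is
$m$-resilient, and has algebraic degree $d$ and nonlinearity $N_f$.
Throughout, $0\leq m\leq n-2$. Then $d\leq n-m-1$ \cite{Siegenthaler},
and $f$ is degree-optimized when equality holds. In 2000, Sarkar and
Maitra \cite{Sarkar}, Tarannikov \cite{T00}, and Zheng and Zhang
\cite{Zheng} independently proved that
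\begin{equation}\label{bound}
N_f\leq 2^{n-1}-2^{m+1}.
\end{equation}
By Parseval's equation, equality is impossible for $m<(n-3)/2$. It has
since been an open problem how close to $n/2$ the order $m$ can be when
equality holds.

The earlier work that bears on this problem is as follows.

1) Tarannikov \cite{T00} attained (\ref{bound}) for $m\geq(2n-7)/3$ by a
recursion on pairs of quasilinear variables. He then introduced proper
matrices and extended the range to $m\geq 0.6n-1$ \cite{T01}.

2) Fedorova and Tarannikov \cite{Fedorova} reached
$m\geq 0.5902\ldots n+O(\log n)$, where the constant is
$1/\log_2(\sqrt5+1)$. They also proved that proper matrices cannot give a
smaller constant.

3) With generalized proper matrices, Tarannikov \cite{T14} obtained
$m\geq(0.5789\ldots+o(1))n$. To our knowledge this is the best previous
result. The packing problem behind the method was studied further by
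Sauskan and Tarannikov \cite{Sauskan}.

4) Close to $m=n/2$, equality is known for some small $n$. Examples are
the $(7,2,4,56)$ and $(10,4,5,480)$ functions of Pasalic et al.
\cite{Pasalic}, and the $(9,3,5,240)$ functions of Saber et al.
\cite{Saber}.

5) For lower orders, the benchmark is the nonlinearity of bent functions.
Zhang and Xiao \cite{ZX} used large sets of disjoint spectra functions to
construct resilient functions with $N_f>2^{n-1}-2^{n/2}$, for even $n$
and for $m$ up to about $n/4$. Later developments include \cite{ZP} and
\cite{Wang}. These constructions give lower bounds on the maximum
nonlinearity.

In this paper we bring the constant down to its optimal value $1/2$. Our
main result (Theorem 3) is that for every $\varepsilon>0$ and all
sufficiently large $n$, even or odd, an
\[
(n,\ m,\ n-m-1,\ 2^{n-1}-2^{m+1})
\]
function exists for every $m$ with
\begin{equation}\label{range}
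\frac n2+(1+\varepsilon)\frac{n}{\log_2 n}\leq m\leq n-2.
\end{equation}

As in \cite{ZX}, we split the inputs into classes and give each class its
own member of a set of disjoint spectra functions. The extra variables
needed for this grow with the logarithm of the number of classes. Our new
ingredient is a partition that supplies about half an order of resiliency
per variable, loses nothing with respect to (\ref{bound}), and has only
$2^{O(n/\log n)}$ classes. We cut the input into blocks of about
$\log_2 n$ bits and classify it mainly by the positions at which a block
value occurs for the second, fourth, sixth, \ldots\ time. Each class is
signed by a Pfaffian whose Walsh transform is a Pfaffian of the same
shape.

Section 2 fixes the notation and recalls known facts. Section 3 introduces
tiles and builds the disjoint spectra functions that we need. Section 4
constructs the partition. The two are combined in Section 5, and Section 6
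states what remains open.

\section{Preliminary}

Let $\mathcal B_n$ be the set of functions from $\F^n$ to $\F$. We write
$\oplus$ for addition in $\F$, $wt(\omega)$ for the Hamming weight of
$\omega$, and $\log$ for $\log_2$. For a statement $P$, the symbol $[P]$
is the integer $1$ if $P$ is true and $0$ otherwise.

Let $u$ be a function on $\F^n$ with values in $\mathbb Z$ or in the
polynomial ring $\mathbb Z[z]$. Its transform is
\[
\widehat u(\omega)=\sum_{X\in\F^n}u(X)(-1)^{\omega\cdot X}.
\]
The Walsh spectrum $W_f$ of $f\in\mathcal B_n$ is the transform of
$(-1)^f$. We have
\begin{equation}\label{basic}
N_f=2^{n-1}-\frac12\max_\omega|W_f(\omega)|,\qquad
\sum_\omega W_f(\omega)^2=2^{2n}.
\end{equation}

\emph{Lemma 1 (\cite{Xiao}):} A function $f\in\mathcal B_n$ is
$m$-resilient exactly when $W_f(\omega)=0$ for all $\omega$ with
$wt(\omega)\leq m$.

\medskip
\emph{Lemma 2 (\cite{Sarkar}, \cite{T00}):} Let $f\in\mathcal B_n$ be
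$m$-resilient, $m\leq n-2$. Then every value of $W_f$ is divisible by
$2^{m+2}$, so that (\ref{bound}) holds. If equality holds in
(\ref{bound}), then $f$ has algebraic degree $n-m-1$.

\medskip
We borrow the following term from \cite{Sarkar}.

\medskip
\emph{Definition 1:} A \emph{saturated $(n,m)$ function} is an
$m$-resilient function $f\in\mathcal B_n$ such that
$W_f(\omega)\in\{0,\pm2^{m+2}\}$ for all $\omega$.

\medskip
By (\ref{basic}) and Lemma 2, the saturated $(n,m)$ functions are exactly
the $(n,m,n-m-1,2^{n-1}-2^{m+1})$ functions. Such a function has
$4^{n-m-2}$ nonzero Walsh values. Since $W_f(0)=0$, this number is less
than $2^n$, which gives the necessary condition $m\geq(n-3)/2$.

\medskip
\emph{Definition 2 (\cite{ZX}):} Functions $g_1,\ldots,g_M\in\mathcal B_p$
form a \emph{set of disjoint spectra functions} if at each point of
$\F^p$ at most one of $W_{g_1},\ldots,W_{g_M}$ is nonzero.

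\medskip
We also need Pfaffians; see, e.g., \cite{Stembridge}. If $A$ is a
skew-symmetric matrix of even order over $\mathbb Z[z]$, then
\begin{equation}\label{pf}
\Pf A=\sum_{\mathcal M}\operatorname{sgn}(\mathcal M)
\prod_{\{i,j\}\in\mathcal M,\ i<j}A_{ij}.
\end{equation}
Here $\mathcal M$ runs over the perfect matchings of the index set, and
$\operatorname{sgn}(\mathcal M)=\pm1$ depends only on $\mathcal M$. The
empty matrix has Pfaffian $1$. The following standard facts are
consequences of (\ref{pf}) and the identity $\Pf(BAB^T)=\det B\cdot\Pf A$.

\begin{itemize}
\item[(P1)] Reordering the index set changes at most the sign of $\Pf A$.
Adding a multiple of one row to another, and doing the same with the
columns, leaves $\Pf A$ unchanged.
\item[(P2)] If $A$ has a zero row or two equal rows, then $\Pf A=0$.
\item[(P3)] If row $i$ vanishes outside column $j$, then
$\Pf A=\pm A_{ij}\Pf A'$, where $A'$ is $A$ with rows and columns $i$ and
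$j$ deleted.
\end{itemize}

\section{Tiles and a Large Set of Disjoint Spectra Functions}

The components of our construction take the values $0$ and $\pm1$.

\medskip
\emph{Definition 3:} A function $u:\F^n\to\{0,\pm1\}$ is a \emph{tile of
order $r$} if
\[
\widehat u(\omega)\in\{0,\pm2^r\}\ \text{ for all }\omega,\qquad
\widehat u(\omega)=0\ \text{ for }wt(\omega)<r.
\]
The zero function is allowed. A family of tiles is a \emph{tiling} of
$\F^n$ if exactly one of its members is nonzero at each point.

\medskip
A product of tiles on disjoint sets of variables is a tile whose order is
the sum of the orders, because the transforms multiply. In one variable,
$[x=0]$ and $[x=1]$ are tiles of order $0$, and $(-1)^x$ is a tile of
order $1$. In two variables, put
\[
p_a(x,y)=[x\oplus y=a](-1)^x\quad(a\in\F),\qquad q(x,y)=(-1)^{x\oplus y}.
\]
Then
\begin{equation}\label{pq}
\widehat{p_a}(\alpha,\beta)=2(-1)^{a\beta}[\alpha\neq\beta],\qquad
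\widehat q(\alpha,\beta)=4[\alpha=\beta=1].
\end{equation}
So $p_0$ and $p_1$ have order $1$, and $q$ has order $2$.

The next lemma is a form of concatenation with disjoint spectra (cf.
\cite{T01}, \cite{Pasalic}, \cite{ZX}, and the indirect sum in
\cite{Carlet}).

\medskip
\emph{Lemma 3:} Let $u_1,\ldots,u_M$ be a tiling of $\F^s$ by tiles of
order $r$. Let $g_1,\ldots,g_M$ be saturated $(n,m)$ functions with
disjoint spectra. Then
\[
(-1)^{f(X,Y)}=\sum_{i=1}^M u_i(X)(-1)^{g_i(Y)},\qquad
X\in\F^s,\ Y\in\F^n,
\]
defines a saturated $(n+s,m+r)$ function $f$.

\emph{Proof:} At each point exactly one summand is nonzero, so $f$ is well
defined. We have
\begin{equation}\label{glue}
W_f(\alpha,\beta)=\sum_{i=1}^M\widehat{u_i}(\alpha)W_{g_i}(\beta).
\end{equation}
At most one term of this sum is nonzero. A nonzero term equals
$\pm2^{r+m+2}$ and requires $wt(\alpha)\geq r$ and $wt(\beta)\geq m+1$.
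Lemma 1 completes the proof. $\Box$

\medskip
For $k\geq0$, let $D(k)$ be the largest size of a set of saturated
$(4k+16,3k+14)$ functions with disjoint spectra. The $16$ linear functions
$\omega\cdot X$ with $\omega\in\F^{16}$ and $wt(\omega)=15$ show that
$D(0)\geq16$. The following recursion is an instance of Tarannikov's
method of quasilinear pairs \cite{T01}, written in terms of tiles.

\medskip
\emph{Lemma 4:} For $k\geq0$ and $j\geq1$,
\[
D(k+j)\geq\left\lfloor\frac{D(k)}{2^j}\right\rfloor\binom{2j}{j}.
\]

\emph{Proof:} Let $I\subset\{1,\ldots,2j\}$ with $|I|=j$. The $2^j$
functions
\[
\prod_{i\in I}p_{a_i}(x_i,y_i)\prod_{i\notin I}q(x_i,y_i),\qquad
(a_i)_{i\in I}\in\F^I,
\]
form a tiling of $\F^{4j}$ by tiles of order $3j$. By (\ref{pq}), their
transforms are supported on the vectors whose $i$th pair of coordinates
has weight $1$ for $i\in I$ and weight $2$ for $i\notin I$. These supports
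are disjoint for different sets $I$.

From a set of $D(k)$ functions select $\lfloor D(k)/2^j\rfloor$ disjoint
groups of size $2^j$. For each group and each $I$, Lemma 3 gives a
saturated $(4(k+j)+16,\,3(k+j)+14)$ function. By (\ref{glue}), if its
spectrum is nonzero at $(\alpha,\beta)$, then $\alpha$ determines $I$ and
$\beta$ determines the group. Hence the new functions have disjoint
spectra. $\Box$

\medskip
Taking $j=1$, we see that an even lower bound for $D(k)$ is also a lower
bound for $D(k')$ whenever $k'\geq k$. In particular, $D(k)\geq16$ for all
$k$.

\medskip
\emph{Lemma 5:} Let $\nu\geq5$ and $k\geq\nu+2\log^2\nu$ be integers. Then
$D(k)\geq2^\nu$.

\emph{Proof:} For $h\geq0$ put $j_h=2^h+h+3$ and
$k_h=j_0+\cdots+j_{h-1}$, with $k_0=0$. Then $j_h\leq2^{h+2}$ and
$j_{h+1}=2j_h-h-2$. For $1\leq j\leq j_h$ we have
\[
\binom{2j}{j}\geq\frac{4^j}{2\sqrt j}\geq2^{2j-h-2}.
\]
So, by Lemma 4, the inequality $D(k_h)\geq2^{j_h}$ implies
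\begin{equation}\label{step}
D(k_h+j)\geq2^{j_h+j-h-2}\qquad(1\leq j\leq j_h).
\end{equation}
Starting from $D(0)\geq2^4$ and taking $j=j_h$, we obtain
$D(k_h)\geq2^{j_h}$ for all $h$.

Now choose $h$ with $j_h<\nu\leq j_{h+1}$ and put $j=\nu-j_h+h+2$. Then
$1\leq j\leq j_h$, and (\ref{step}) gives $D(k_h+j)\geq2^\nu$. Finally,
\[
k_h+j=\nu+\frac{h(h+5)}2-2\leq\nu+2h^2\leq\nu+2\log^2\nu\leq k.
\qquad\Box
\]

\emph{Remark 1:} The tiles $p_a$ gain one order for two variables, which
is the rate we want. However, using them on $j$ pairs consumes $2^j$
disjoint spectra functions. Pairing the same $2j$ variables in other ways
does not replenish the supply. Indeed, the union of two perfect matchings
is bipartite, so by (\ref{pq}) the two resulting spectra always meet (cf.
the packings in \cite{T14}, \cite{Sauskan}). In the next section we obtain
nearly the same rate with $2^{o(j)}$ tiles.

\section{A Tiling with Few Tiles}

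Fix an integer $c\geq1$ and an even integer $L\geq2$, and put
\[
V=\F^c,\qquad e=2^c-c-1.
\]
We regard a point of $\F^{cL}$ as a word $X=(X_1,\ldots,X_L)$ with letters
$X_i\in V$. The following example suggests the construction.

\medskip
\emph{Example 1:} Let $L=2^c$ and fix an ordering of $V$. Let $u(X)$ be
the sign of $X$ if $X$ is a permutation of $V$, and $0$ otherwise. For
$\Omega=(\Omega_1,\ldots,\Omega_L)\in V^L$,
\[
\widehat u(\Omega)=\det\big((-1)^{\Omega_i\cdot a}\big)_{1\leq i\leq L,\ a\in V}.
\]
This is $0$ unless $\Omega$ is a permutation of $V$. In that case
$wt(\Omega)=cL/2$, and the matrix is a Hadamard matrix with determinant
$\pm2^{cL/2}$. So $u$ is a tile of order $cL/2$. It covers a fraction
$L!/L^L=2^{-O(L)}$ of the cube, whereas a product of $cL/2$ tiles $p_a$
covers only $2^{-cL/2}$.

\medskip
To cover all words we must allow repeated letters. For a word $X$, define
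\begin{align*}
J(X)&=\{j \mid X_j \text{ occurs an even number of times in }
(X_1,\ldots,X_j)\},\\
T(X)&=\{a\in V\mid a\text{ occurs an odd number of times in }X\}.
\end{align*}
Note that $|T(X)|=L-2|J(X)|$ is even.

A \emph{skew kernel} is a function $G:V\times V\to\mathbb Z[z]$ with
$G(a,b)=-G(b,a)$. For $T\subseteq V$, let $G[T]$ be the matrix
$(G(a,b))_{a,b\in T}$, with $T$ in any order. Given a set
$J\subseteq\{1,\ldots,L\}$, a skew kernel $G$, an element
$\theta\in\mathbb Z[z]$ and a word $X$, let $A(J,G,\theta;X)$ be the
skew-symmetric $L\times L$ matrix whose entries for $i<j$ are
\begin{equation}\label{matrix}
A_{ij}=\begin{cases}
G(X_i,X_j)&\text{if } i\notin J,\ j\notin J,\\
\theta\,[X_i=X_j]&\text{if } i\notin J,\ j\in J,\\
0&\text{if } i\in J.
\end{cases}
\end{equation}

The next lemma is a form of Wick's theorem for fermions \cite{Wick}, in
which positions outside $J$ create a particle and positions in $J$
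annihilate one. We prove it directly.

\medskip
\emph{Lemma 6:} We have
\[
\Pf A(J,G,\theta;X)=\begin{cases}
\pm\,\theta^{|J|}\Pf G[T(X)]&\text{if } J=J(X),\\
0&\text{if } J\neq J(X).
\end{cases}
\]

\emph{Proof:} Write $A$ for the matrix. Since $G$ is skew,
$A_{il}=G(X_i,X_l)$ for all $i,l\notin J$, whatever their order. We use
induction on $|J|$, for words of every even length, including the empty
word.

Let $J=\emptyset$. If the letters of $X$ are distinct, then
$J(X)=\emptyset$ and $A$ is $G[T(X)]$ up to reordering. Otherwise
$J(X)\neq\emptyset$ and $A$ has two equal rows. The claim follows from
(P1) and (P2).

Now let $J\neq\emptyset$ and $j=\min J$. Row $j$ of $A$ has the entry
$-\theta[X_i=X_j]$ in column $i<j$, and is zero elsewhere. There are three
cases.

1) $X_i=X_{i'}$ for some $i<i'<j$. Then $J(X)$ has an element smaller than
$j$, so $J\neq J(X)$. Rows $i$ and $i'$ agree in every column $l\notin J$.
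They also agree in every column $l\in J$, because such an $l$ exceeds both
$i$ and $i'$. Hence $\Pf A=0$.

2) $X_1,\ldots,X_j$ are distinct. Then $j\notin J(X)$, so $J\neq J(X)$.
Row $j$ is zero, and $\Pf A=0$.

3) $X_1,\ldots,X_{j-1}$ are distinct and $X_j=X_i$ for a unique $i<j$. Let
$X'$ be the word obtained by deleting positions $i$ and $j$, the other
positions keeping their names. By (P3),
\[
\Pf A=\pm\,\theta\,\Pf A(J\setminus\{j\},G,\theta;X').
\]
We have deleted the first two occurrences of one letter, so
$J(X)=J(X')\cup\{j\}$ and $T(X)=T(X')$. The claim follows from the
induction hypothesis. $\Box$

\medskip
It remains to deal with the unpaired letters $T(X)$. For this we need a
kernel whose principal Pfaffians are monomials, and whose transform has
principal Pfaffians that are monomials or zero. For $a,b\in V$, put
\begin{equation}\label{kernel}
K(a,b)=\sum_{h=1}^c z^{2c-h}
\Big(\prod_{l<h}p_0(a_l,b_l)\Big)\,p_1(a_h,b_h)\,
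\Big(\prod_{l>h}q(a_l,b_l)\Big).
\end{equation}
The functions $p_0$ and $q$ are symmetric and $p_1$ is skew, so $K$ is a
skew kernel. So is its transform
\[
\widehat K(\alpha,\beta)=\sum_{a,b\in V}K(a,b)(-1)^{\alpha\cdot a\oplus\beta\cdot b}.
\]

\emph{Lemma 7:} Let $T\subseteq V$ have even size, and let
$w(T)=\sum_{\alpha\in T}wt(\alpha)$. Then

1) $\Pf K[T]=\pm z^{c|T|/2+\delta}$ for an integer $\delta$ with
$0\leq\delta\leq e$;

2) $\Pf\widehat K[T]\in\{0,\pm(2z)^{w(T)}\}$.

\emph{Proof:} 1) For $a\neq b$, let $h(a,b)$ be the first coordinate in
which $a$ and $b$ differ. Only the term $h=h(a,b)$ of (\ref{kernel}) is
nonzero, and
\begin{equation}\label{entry}
K(a,b)=z^{2c-h}(-1)^{wt(a)}(-1)^{b_{h+1}\oplus\cdots\oplus b_c}.
\end{equation}
The claim is trivial for $T=\emptyset$. Otherwise choose distinct
$a,b\in T$ with $h=h(a,b)$ as large as possible. No third element $v\in T$
begins with $(a_1,\ldots,a_{h-1})$, since it would then agree with $a$ or
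with $b$ in the first $h$ coordinates. Hence $h(a,v)=h(b,v)$ for all
$v\in T\setminus\{a,b\}$. By (\ref{entry}),
\[
K(a,v)=\sigma K(b,v),\qquad\text{where }\sigma=(-1)^{wt(a)+wt(b)}.
\]
Subtract $\sigma$ times row $b$ from row $a$, and do the same with the
columns. The only nonzero entry left in row $a$ is $K(a,b)$. By (P1) and
(P3),
\[
\Pf K[T]=\pm z^{c+(c-h)}\Pf K[T\setminus\{a,b\}].
\]
After $|T|/2$ such steps we obtain $\pm z^{c|T|/2+\delta}$, where $\delta$
is the sum of the numbers $c-h$. Each step removes all the remaining
elements with the prefix $(a_1,\ldots,a_{h-1})$, so a given value of $h$
occurs at most $2^{h-1}$ times. Therefore
\[
0\leq\delta\leq\sum_{h=1}^c2^{h-1}(c-h)=2^c-c-1=e.
\]

2) Call $\alpha,\beta\in V$ adjacent if, for some $h\in\{1,\ldots,c\}$,
\begin{equation}\label{edge}
\alpha_l\neq\beta_l\ \text{ for }l\leq h,\qquad
\alpha_l=\beta_l=1\ \text{ for }l>h.
\end{equation}
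Such an $h$ is unique, and $wt(\alpha)+wt(\beta)=2c-h$. By (\ref{pq}) and
(\ref{kernel}),
\[
\widehat K(\alpha,\beta)=\begin{cases}
\pm(2z)^{wt(\alpha)+wt(\beta)}&\text{if $\alpha$ and $\beta$ are adjacent},\\
0&\text{otherwise}.
\end{cases}
\]

We claim that this graph has no cycle. Let $\ell(\alpha)$ be the position
of the last zero of $\alpha$, with $\ell(1,\ldots,1)=0$. In (\ref{edge}),
one endpoint has $\ell=h$. The other has $\ell<h$ and is obtained from the
first by complementing coordinates $1,\ldots,h$. Thus adjacent vertices
have different values of $\ell$, and every vertex has at most one
neighbour with a smaller value. On a cycle, a vertex with the largest
$\ell$ would have two such neighbours. This proves the claim.

The symmetric difference of two distinct perfect matchings contains a
cycle. So the graph induced on $T$ has at most one perfect matching. The
sum (\ref{pf}) for $\widehat K[T]$ therefore has at most one nonzero term,
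and such a term equals $\pm(2z)^{w(T)}$. $\Box$

\medskip
\emph{Construction 1:} For $J\subseteq\{1,\ldots,L\}$ and $X\in V^L$, put
\[
U_J(X)=(-1)^{\sum_{j\in J}wt(X_j)}\,\Pf A(J,K,z^c;X).
\]
For $0\leq\delta\leq e$, let $u_{J,\delta}(X)$ be the coefficient of
$z^{cL/2+\delta}$ in $U_J(X)$.

\medskip
\emph{Theorem 1:} Each $u_{J,\delta}$ is a tile of order $cL/2+\delta$,
and these $2^L(e+1)$ tiles form a tiling of $\F^{cL}$.

\emph{Proof:} Fix $X$. By Lemma 6, $U_J(X)=0$ for $J\neq J(X)$. For
$J=J(X)$, Lemmas 6 and 7 give
\[
U_J(X)=\pm z^{c|J|+c|T(X)|/2+\delta}=\pm z^{cL/2+\delta}
\]
with $0\leq\delta\leq e$. So exactly one of the numbers $u_{J,\delta}(X)$
is nonzero, and it equals $\pm1$.

Now fix $J$ and $\Omega\in V^L$. Let $\Omega'$ be the word obtained from
$\Omega$ by complementing all $c$ bits of $\Omega_j$ for each $j\in J$.
Then
\[
\widehat{U_J}(\Omega)=\sum_{X\in V^L}\Pf A(J,K,z^c;X)
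\prod_{i=1}^L(-1)^{\Omega'_i\cdot X_i}.
\]
Expand the Pfaffian by (\ref{pf}). The entry $A_{ij}$ is a function of
$(X_i,X_j)$ alone, and the pairs of a perfect matching partition the
positions. So in each term the sum over $X$ factors over the pairs, and
$A_{ij}$ is replaced by its transform at $(\Omega'_i,\Omega'_j)$. The
transform of $K$ is $\widehat K$, and the transform of $z^c[a=b]$ is
$(2z)^c[\alpha=\beta]$. Hence
\begin{equation}\label{dual}
\widehat{U_J}(\Omega)=\Pf A(J,\widehat K,(2z)^c;\Omega').
\end{equation}

We apply Lemma 6 a second time. The right side of (\ref{dual}) is zero
unless $J=J(\Omega')$. If $J=J(\Omega')$, then by Lemma 7 it is zero or
\[
\pm(2z)^{c|J|+w(T(\Omega'))}.
\]
In this case, pair each $j\in J$ with the position $i$ of the preceding
occurrence of the same letter in $\Omega'$. These pairs are disjoint and
$i\notin J$. So $\Omega_i$ and $\Omega_j$ are complementary, and together
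they have weight $c$. The unpaired positions lie outside $J$ and carry
each letter of $T(\Omega')$ once. It follows that
$wt(\Omega)=c|J|+w(T(\Omega'))$. We have proved that for every $\Omega$,
\[
\widehat{U_J}(\Omega)\in\{0,\pm(2z)^{wt(\Omega)}\}.
\]

Take the coefficient of $z^r$, where $r=cL/2+\delta$. This shows that
$\widehat{u_{J,\delta}}(\Omega)\in\{0,\pm2^r\}$, and that it is zero
unless $wt(\Omega)=r$. $\Box$

\medskip
\emph{Example 2:} Let $c=2$, $L=4$ and $J=\{3\}$. A word has $J(X)=J$ when
$X_1\neq X_2$, the letter $X_3$ equals one of these two, and $X_4$ differs
from the other. There are $72$ such words. The tile $u_{J,0}$ is supported
on the $24$ of them whose two unpaired letters have the same first bit.
Its transform is $\pm16$ at $24$ points of weight $4$ and zero elsewhere.
The tile $u_{J,1}$ is supported on the other $48$ words. Its transform is
$\pm32$ at $12$ points of weight $5$ and zero elsewhere.

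\section{Main Construction}

We first bring the tiles of Theorem 1 to a common order with $e$ further
variables. Then we attach to them the functions of Lemma 5.

\medskip
\emph{Construction 2:} Let $c\geq1$, let $L\geq4$ be even, and put
$e=2^c-c-1$ and $\nu=L+e+1$. Let $k\geq\nu+2\log^2\nu$ be an integer. For
$0\leq\delta\leq e$, $b\in\F^\delta$ and $Y=(y_1,\ldots,y_e)\in\F^e$, put
\[
v_{\delta,b}(Y)=[(y_1,\ldots,y_\delta)=b]\,(-1)^{y_{\delta+1}\oplus\cdots\oplus y_e}.
\]
There are $2^L(2^{e+1}-1)<2^\nu$ triples $(J,\delta,b)$ with
$J\subseteq\{1,\ldots,L\}$. By Lemma 5 we can assign to them saturated
$(4k+16,3k+14)$ functions $g_{J,\delta,b}$ with disjoint spectra. For
$X\in\F^{cL}$, $Y\in\F^e$ and $Y'\in\F^{4k+16}$, define $f$ by
\[
(-1)^{f(X,Y,Y')}=\sum_{J,\delta,b}u_{J,\delta}(X)\,v_{\delta,b}(Y)\,
(-1)^{g_{J,\delta,b}(Y')}.
\]

\emph{Theorem 2:} Construction 2 gives an
$(n,m,n-m-1,2^{n-1}-2^{m+1})$ function with
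\begin{equation}\label{param}
n=cL+e+4k+16,\qquad m=\frac{cL}2+e+3k+14.
\end{equation}

\emph{Proof:} For fixed $\delta$, the functions $v_{\delta,b}$ form a
tiling of $\F^e$ by tiles of order $e-\delta$. By Theorem 1, the products
$u_{J,\delta}(X)v_{\delta,b}(Y)$ form a tiling of $\F^{cL+e}$ in which
every tile has order $cL/2+e$. By Lemma 3, $f$ is a saturated $(n,m)$
function. Its nonlinearity and degree follow from (\ref{basic}) and Lemma
2. $\Box$

\medskip
Table 1 lists three instances of (\ref{param}), each with $m/n$ below
$0.5789$. A suitable choice of $c$, $L$ and $k$ now gives the main result.

\begin{table}[ht]
\centering
\caption{Some $(n,m,n-m-1,2^{n-1}-2^{m+1})$ functions from Construction 2}
\medskip
\begin{tabular}{|c|r|r|r|r|c|}\hline
$c$&$L$&$k$&$n$&$m$&$m/n$\\\hline
10&15370&16776&221833&128205&$0.5779\ldots$\\
12&61452&66048&1005715&570953&$0.5677\ldots$\\
16&983056&1049376&19991935&11078109&$0.5541\ldots$\\\hline
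\end{tabular}
\end{table}

\emph{Theorem 3:} For every $\varepsilon>0$ there is an $n_0$ with the
following property. If $n\geq n_0$ and
\[
\frac n2+(1+\varepsilon)\frac n{\log n}\leq m\leq n-2,
\]
then the maximum nonlinearity of an $n$-variable, $m$-resilient Boolean
function is exactly $2^{n-1}-2^{m+1}$, and it is attained by a function of
algebraic degree $n-m-1$.

\emph{Proof:} By Lemma 2, it suffices to find a saturated $(n,m)$
function. For $t\geq0$, let $\mu(t)$ be the least $s$ for which a
saturated $(s,s-t-2)$ function exists. Since $D(t)\geq16$,
\begin{equation}\label{crude}
\mu(t)\leq4t+16.
\end{equation}
Lemma 3 with the single tile $(-1)^x$ raises both the number of variables
and the order of resiliency by one. So we need only show that
$\mu(n-m-2)\leq n$.

We first estimate $\mu(t)$ for large $t$. Put
\[
c=\lfloor\log t-2\log\log t\rfloor,\qquad e=2^c-c-1,\qquad
E=e+1+\lceil2\log^2t\rceil.
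\]
Then $E=O(t/\log^2t)$. Let $L$ be the largest even integer with
$(c/2+1)L\leq t-E$, and let $k=t-cL/2$. For large $t$ we have
$4\leq L\leq2t/c$ and
\[
L+E\leq k<L+E+c+2.
\]
Since $\nu=L+e+1\leq t$, the left inequality gives $k\geq\nu+2\log^2\nu$,
so Theorem 2 applies. For the parameters (\ref{param}), the difference
$n-m-2$ equals $cL/2+k=t$, and the number of variables is $2t+2k+e+16$.
Hence
\begin{equation}\label{mu}
\mu(t)\leq2t+\frac{4t}c+O\Big(\frac t{\log^2t}\Big)
=2t+(4+o(1))\frac t{\log t}.
\end{equation}

Now let $n$ and $m$ be as in the statement, and put $t=n-m-2$. If
$t\leq n/5$, then (\ref{crude}) gives $\mu(t)\leq n$ for $n\geq80$.
Otherwise $n/5<t<n/2$, so that $\log t=\log n-O(1)$. Moreover,
$2t\leq n-2(1+\varepsilon)n/\log n$. By (\ref{mu}),
\[
\mu(t)\leq n-2(1+\varepsilon)\frac n{\log n}+(2+o(1))\frac n{\log n},
\]
uniformly in $m$. The right side is at most $n$ when $n$ is large. $\Box$

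\medskip
\emph{Remark 2:}

1) The functions can be evaluated in time polynomial in $n$. The set
$J(X)$ is read off the input, and the eliminations in Lemmas 6 and 7 give
$\delta$ and the sign of the tile. To evaluate $g_{J,\delta,b}$, number
the functions in Lemma 4 lexicographically by group and by $I$, and follow
the recursion downwards. Each step calls one function of the previous
level.

2) The result can also be stated for real polynomials. Let $f$ be a
saturated $(n,m)$ function and $t=n-m-2$. Then
$(-1)^{f\oplus x_1\oplus\cdots\oplus x_n}$ is a multilinear polynomial of
degree at most $t+1$ in the variables $(-1)^{x_i}$. It has $4^t$
monomials, the largest number possible for a $\pm1$-valued polynomial of
that degree. By (\ref{mu}), this extreme is reached with $(2+o(1))t$
variables, while $2t$ variables are needed merely to have $4^t$ monomials
available.

3) Zhang and Xiao \cite{ZX} conjectured that
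$N_f\leq2^{n-1}-2^{n/2-1}-2^{\lfloor n/4\rfloor+m-1}$ for every
$m$-resilient function with $n\geq12$ even and $m\leq n/2-2$. A saturated
$(n,m_0)$ function is $m$-resilient for all $m\leq m_0$, and it violates
this inequality once $\lfloor n/4\rfloor+m\geq m_0+2$. So by Theorem 3 the
inequality fails for $(1/4+o(1))n\leq m\leq n/2-2$. The functions of
\cite{T14} already give this conclusion for $m\geq(0.3289\ldots+o(1))n$.

\section{Conclusion and an Open Problem}

We have determined the maximum nonlinearity of $n$-variable, $m$-resilient
functions in the range (\ref{range}). Since the bound (\ref{bound}) cannot
be attained for $m<(n-3)/2$, the threshold for its attainability is
$m/n=1/2$. Equivalently,
\[
2t+1\leq\mu(t)\leq2t+(4+o(1))\frac t{\log t}.
\]

The result is asymptotic. As Table 1 indicates, our construction improves
on the earlier ratio only for large $n$, and we make no claim about other
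criteria such as algebraic immunity. A window of width $O(n/\log n)$ above
$m=(n-3)/2$ remains undecided. It arises because the set $J$ costs one bit
for each block of about $\log n$ variables.

\medskip
\emph{Open Problem:} Find the order of growth of $\mu(t)-2t$. In
particular, is it bounded?

\end{document}
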